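\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[T1]{fontenc}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\dvr}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\D}{\mathbb D}
\newcommand{\Id}{\mathbb I_d}
\newcommand{\W}{\mathcal W}
\newcommand{\Dom}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\Res}{\mathcal R}
\newcommand{\Pio}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Local-in-time existence of strong solutions to the compressible non-Newtonian Navier-Stokes equations with vacuum: a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the local existence theorem of Kalousek, M\'acha and Ne\v casov\'a to initial densities which may vanish, in every dimension $d\ge2$, on the torus and in bounded domains. We need neither growth conditions on the viscosities nor any regularity hypothesis on the nonlinear elliptic system. If the density vanishes to order $\alpha$ and the data are compatible to order $\theta$, then a unique strong solution with bounded velocity gradient exists provided $\theta(2+\alpha)\ge d/2$. This inequality is optimal for every admissible stress. We also show that the three-dimensional theorem of Cho, Choe and Kim is false for shear-thinning fluids.
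\end{abstract}

\section{Introduction}
We consider a compressible non-Newtonian fluid whose density is allowed to vanish. The density $\varrho$ and the velocity $u$ satisfy
\begin{equation}\label{System}
\begin{aligned}
\partial_t(\varrho u)+\dvr(\varrho u\otimes u)+\nabla\pi(\varrho)&=\dvr S(\D u)&&\text{in }Q_T,\\
\partial_t\varrho+\dvr(\varrho u)&=0&&\text{in }Q_T,\\
\varrho(0)=\varrho_0,\qquad(\varrho u)(0)&=\varrho_0u_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $Q_T=(0,T)\times\Omega$ and $\D u$ is the symmetric gradient. The set $\Omega$ is the torus $\mathbb R^d/(2\mathbb Z)^d$ or a bounded $C^2$ domain in $\mathbb R^d$, $d\ge2$. In the second case we prescribe $u=0$ on $\partial\Omega$.

The model example of the stress is
\begin{equation}\label{Model}
S(\D u)=2\mu(|\D^Du|^2)\D^Du+\eta(\dvr u)\dvr u\,\Id,
\end{equation}
where $\D^Du$ is the traceless part of $\D u$, $\mu,\eta\in C^2$, $\mu(s)+2s\mu'(s)>0$ and $\eta(s)+s\eta'(s)>0$. Throughout the paper we assume only that $S$ maps symmetric matrices to symmetric matrices and
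\begin{equation}\label{SAss}
S\in C^2,\qquad S(0)=0,\qquad S'(\xi)\zeta\cdot\zeta>0\quad\text{for all symmetric $\xi$ and $\zeta\ne0$}.
\end{equation}
This holds for \eqref{Model}, see \cite[Section 1.2]{KMN}. We suppose that $\pi\in C^1([0,\infty))\cap C^2((0,\infty))$ and that $\varrho\pi''(\varrho)$ is bounded near zero. This covers every $\pi\in C^2([0,\infty))$ and all isentropic pressure laws.

\subsection{Discussion and main results}
For Newtonian fluids with density bounded away from zero, local solvability has been known since the work of Nash \cite{Nash}. An $L^p$--$L^q$ theory is given by Enomoto and Shibata \cite{EnSh}. In a vacuum region the momentum equation is elliptic, and one is led to impose a condition on the initial force
\[
f_0=\dvr S(\D u_0)-\nabla\pi(\varrho_0).
\]
The usual one, which appears in Salvi and Stra\v skraba \cite{SaSt}, is
\begin{equation}\label{CCK}
f_0=\sqrt{\varrho_0}\,h\quad\text{for some }h\in L^2(\Omega).
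\end{equation}
For linear $S$, $d=3$, $3<q\le6$, $0\le\varrho_0\in W^{1,q}$ and $u_0\in W^{2,2}$, Cho, Choe and Kim \cite{CCK} proved that \eqref{CCK} yields a local solution with
\begin{equation}\label{CCKClass}
\begin{gathered}
\varrho\in C([0,T];W^{1,q}),\qquad u\in L^\infty(0,T;W^{2,2})\cap L^2(0,T;W^{2,q}),\\
\partial_tu\in L^2(0,T;W^{1,2}),\qquad\sqrt\varrho\,\partial_tu\in L^\infty(0,T;L^2).
\end{gathered}
\end{equation}
For Newtonian fluids \eqref{CCK} can be dropped at the price of time weights \cite{GLLZ,Huang}.

Less is known for nonlinear $S$. Bothe and Pr\"uss \cite{BP} treated incompressible fluids. Kalousek, M\'acha and Ne\v casov\'a \cite{KMN} solved \eqref{System}, \eqref{Model} on the torus for $\mu\in C^3$, $q>d$, $\varrho_0\in W^{1,q}$ and $u_0\in W^{2,q}$, under the hypothesis $1/\varrho_0\in L^\infty$. Their velocity belongs to $L^p(0,T;W^{2,q})\cap W^{1,p}(0,T;L^q)$ with $p>\frac{2q}{q-d}$, so that $\nabla u$ is bounded. They left bounded domains for future work.

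The closest result with vacuum is due to Al Baba, Al Taki and Hussein \cite{AAH}. They obtain \eqref{CCKClass} on the three-dimensional torus for viscosities bounded from below, \emph{assuming} a $W^{2,q}$ estimate for the nonlinear system $-\dvr S(\D u)=f$. They verify this assumption under smallness conditions on the nonlinearity. Results for particular power laws on the same torus, with $h$ in \eqref{CCK} of higher integrability, are stated by Al Taki \cite{AlTaki} and by Fang, Chang and Guo \cite{FCG}. These also rest on a nonlinear elliptic estimate, which is argued there by linearization.

Our purpose is to admit vacuum for all stresses \eqref{SAss} without such an estimate, and to determine how much compatibility this requires. Let $\W=W^{1,2}_0(\Omega)^d$, which means $W^{1,2}(\Omega)^d$ on the torus, and let $\W'$ be its dual.

\begin{Definition}
Let $\alpha>0$ and $\theta\in(0,1)$. The density satisfies $(H_\alpha)$ if there is $K\ge1$ such that
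\[
\varrho_0(x)\le K\big(\varrho_0(y)+|x-y|^\alpha\big)\quad\text{for all }x,y\in\Omega.
\]
The data satisfy $(C_\theta)$ if $\K(t,f_0)=o(t^\theta)$ as $t\to0$, where
\[
\K(t,f)=\inf_{g\in\W}\big(\|f-\varrho_0g\|_{\W'}+t\|g\|_{\W}\big).
\]
\end{Definition}

Every nonnegative $\varrho_0\in W^{1,q}$, $q>d$, satisfies $(H_{1-d/q})$, and $(H_\alpha)$ holds whenever $\varrho_0^{1/\alpha}$ is Lipschitz. Nothing is assumed about the shape of the vacuum set. Condition \eqref{CCK} implies $(C_{1/2})$, and it follows from $(C_\theta)$ with any $\theta>1/2$, see Lemma \ref{lem:comp}.

By a \emph{solution} we mean a distributional solution of \eqref{System} with $\varrho,u\in L^\infty(Q_T)$, $u\in L^2(0,T;\W)\cap L^1(0,T;W^{1,\infty})$ and $S(\D u)\in L^1(Q_T)$. We call it a \emph{Lipschitz solution} if also $\nabla u\in L^\infty(Q_T)$. The data will always satisfy
\begin{equation}\label{Data}
q>d,\qquad0\le\varrho_0\in W^{1,q}(\Omega),\quad\varrho_0\not\equiv0,\qquad u_0\in W^{2,q}(\Omega)^d\cap\W.
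\end{equation}

\begin{Theorem}\label{thm:main}
Assume \eqref{Data}, $(H_\alpha)$ and $(C_\theta)$, where
\begin{equation}\label{Sharp}
\theta(2+\alpha)\ge\frac d2.
\end{equation}
Fix $r\in(d,q]$ such that $1-\frac dr<\frac\alpha2$ if $d=2$, and $1-\frac dr<2+\alpha-\frac d2$ if $d\ge3$. Put $\kappa=\frac{1-d/r}{2+\alpha}$. Then there is $T>0$ such that \eqref{System} has exactly one Lipschitz solution. It satisfies $u(0)=u_0$ and
\begin{gather*}
\varrho\in C([0,T];W^{1,r}(\Omega)),\qquad u\in C([0,T];C^1(\overline\Omega)),\\
\sup_{0<t\le T}t^\kappa\big(\|u(t)\|_{W^{2,r}}+\|\partial_t(\varrho u)(t)\|_{L^r}\big)<\infty.
\end{gather*}
In particular, the equations hold almost everywhere, and $u\in L^p(0,T;W^{2,r})$ for all $p<\frac{(2+\alpha)r}{r-d}$.
\end{Theorem}

An admissible $r$ always exists. If $1/\varrho_0\in L^\infty$, then \eqref{CCK} is automatic and $(H_\alpha)$ holds for every $\alpha$. Hence $r=q$ and every $p<\infty$ are allowed. This recovers the theorem of \cite{KMN}, with the time derivative of the density understood along trajectories as in its proof, and extends it to bounded domains. If $d\le4$ and $f_0\in\varrho_0\W$, then Theorem \ref{thm:main} applies to every density in \eqref{Data}, since $(C_\theta)$ holds for all $\theta<1$. Under the classical condition \eqref{CCK} we obtain the following.

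\begin{Theorem}\label{thm:cck}
Assume \eqref{Data} and \eqref{CCK}. If $d\ge3$, assume also $(H_{d-2})$, which for $d=3$ holds for every Lipschitz density. Then for some $T>0$ there is a unique Lipschitz solution, and it satisfies \eqref{CCKClass}.
\end{Theorem}

One would like to omit $(H_{d-2})$ here, or even the compatibility condition, as is possible in the Newtonian theory. Our last theorem shows that neither can be omitted.

\begin{Theorem}\label{thm:non}
Let $q>d$, $\beta=1-\frac dq$, $\alpha>0$ and $\theta\in(0,1)$ satisfy
\begin{equation}\label{NonCond}
\theta(2+\alpha)(1+\beta)<\frac d2+\beta,\qquad q(1+\beta)(\alpha-\beta)>(d-2)\beta.
\end{equation}
There are data satisfying \eqref{Data}, $(H_\alpha)$ and $(C_{\theta'})$ for some $\theta'>\theta$, such that for every $T>0$ the following holds.
\begin{enumerate}
\item[(i)] System \eqref{System} has no Lipschitz solution.
\item[(ii)] If the traceless part of the stress satisfies $|S(\xi)^D|\le c(1+|\xi|)^{1-\nu}$ for some $\nu\in(0,1)$, then \eqref{System} has no solution with $u\in C^\theta([0,T];\W)$.
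\end{enumerate}
\end{Theorem}

If \eqref{Sharp} fails, then \eqref{NonCond} holds for $q$ close to $d$. Thus, for every $S$ and $\pi$,
\begin{center}
\emph{\eqref{Data}, $(H_\alpha)$ and $(C_\theta)$ guarantee a Lipschitz solution if and only if \eqref{Sharp} holds.}
\end{center}
Moreover, \eqref{NonCond} is satisfied by $d=3$, $q=6$, $\theta=\frac12$ and $\alpha=\frac35$. Consider \eqref{Model} with $\mu(s)=(1+s)^{(p-2)/2}$, $1\le p<2$. By (ii) there are data in $W^{1,6}\times W^{2,6}$ which satisfy \eqref{CCK} and admit no solution in the class \eqref{CCKClass} for any $q>3$. So the theorem of Cho, Choe and Kim fails for these fluids.

\begin{Remark}
Optimality refers to the whole range $q>d$. For a fixed $q$ and $d\ge3$ there remains a gap between \eqref{Sharp} and \eqref{NonCond}. We also do not decide whether, for viscosities bounded from below, solutions with unbounded gradient exist when \eqref{Sharp} fails. Accordingly, our theorems neither contain nor contradict the statements in \cite{AAH,AlTaki,FCG}.
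\end{Remark}

As in \cite{KMN}, we pass to Lagrangian coordinates, linearize at the initial velocity and apply the Banach fixed-point theorem. This is done in Section \ref{sec:fix}. The point is to keep $\nabla u$ uniformly close to its initial value, so that only linear elliptic theory is needed.

The required estimate for the degenerate linear system is proved in Section \ref{sec:lin}. Its main ingredient is an $L^r$ resolvent bound with a loss of powers of the spectral parameter. The loss affects only the $\W'$ norm of the right-hand side, and we compensate for it by time regularity in that norm. Theorem \ref{thm:non} is proved in Section \ref{sec:non}.

Several tools come from elsewhere. Resolvent methods for degenerate evolution equations were developed by Favini, Yagi and coauthors \cite{FaYa,FLTY}. Weighted H\"older spaces and the way we estimate the Duhamel integral are classical, see Lunardi \cite{Lunardi}. Lemma \ref{lem:one} uses exponential weights in the manner of Agmon \cite{Agmon} and a length scale adapted to the potential, as in Shen \cite{Shen}. The counterexample borrows the capacity scaling for perforated domains from \cite{CiMu,Allaire}.

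\subsection{Notation and preliminaries}
We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$, $\xi^D$ for the traceless part of a matrix, and $\Dom_m=W^{2,m}(\Omega)^d\cap\W$. Constants $c$ may depend on the data, on $\Omega$, $S$, $\pi$ and on the exponents, but not on $T\le1$. For a Banach space $Y$, $a\in(0,1)$ and $\nu\in\mathbb R$, the space $\C^a_\nu(Y)$ consists of the functions $h:(0,T]\to Y$ with finite norm
\[
\|h\|_{\C^a_\nu(Y)}=\sup_{0<t\le T}t^{-\nu}\|h(t)\|_Y+\sup_{t/2\le t'<t\le T}t^{a-\nu}\frac{\|h(t)-h(t')\|_Y}{(t-t')^a}.
\]

The inequalities of Korn and Poincar\'e give
\begin{equation}\label{Korn}
\|v\|_{\W}\le c\big(\|\D v\|_2+\|\sqrt{\varrho_0}\,v\|_2\big),\qquad v\in\W,
\end{equation}
where $c$ depends on $\varrho_0$ only through $\|\varrho_0\|_\infty$ and $\int_\Omega\varrho_0$.

For $z\in L^2(0,T;\W)$ and $H\in L^2(0,T;\W')$, the equation $\partial_t(\varrho_0z)=H$ always includes the zero initial condition; it means $\varrho_0z(t)=\int_0^tH$. Extending $z$ and $H$ by zero to negative times and using Steklov averages, we obtain
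\begin{equation}\label{Energy}
\frac12\int_\Omega\varrho_0|z(t)|^2=\int_0^t\langle H,z\rangle\quad\text{for a.e. }t.
\end{equation}

Note that $\K(t,\cdot)$ is a seminorm dominated by the norm of $\W'$.

\begin{Lemma}\label{lem:comp}
Condition \eqref{CCK} implies $(C_{1/2})$. Condition $(C_\theta)$ with $\theta>\frac12$ implies \eqref{CCK}.
\end{Lemma}
\begin{proof}
Given $h\in L^2$, let $z\in\W$ solve $(z,\phi)_{\W}+t^{-1}\int\varrho_0z\cdot\phi=\int\sqrt{\varrho_0}\,h\cdot\phi$ for all $\phi\in\W$. Then $\|z\|_{\W}^2\le\frac t4\|h\|_2^2$, and the choice $g=z/t$ gives $\K(t,\sqrt{\varrho_0}\,h)\le\sqrt t\,\|h\|_2$. In \eqref{CCK} we may assume $h=0$ on $\{\varrho_0=0\}$. Then $h$ is the $L^2$ limit of functions $\sqrt{\varrho_0}\,g_k$ with $g_k\in\W$, and
\[
\K(t,f_0)\le\sqrt t\,\|h-\sqrt{\varrho_0}\,g_k\|_2+t\|g_k\|_{\W}.
\]
This proves the first claim.

For the second, choose $g_j$ with $\|f_0-\varrho_0g_j\|_{\W'}+2^{-j}\|g_j\|_{\W}\le c2^{-j\theta}$. Then
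\[
\|\sqrt{\varrho_0}(g_{j+1}-g_j)\|_2^2\le\|\varrho_0(g_{j+1}-g_j)\|_{\W'}\|g_{j+1}-g_j\|_{\W}\le c2^{j(1-2\theta)}.
\]
Hence $\sqrt{\varrho_0}\,g_j$ converges in $L^2$, and its limit $h$ satisfies \eqref{CCK}.
\end{proof}

\section{Local-in-time well posedness in the presence of vacuum}\label{sec:fix}
Here we prove Theorems \ref{thm:main} and \ref{thm:cck}, using the linear Theorem \ref{thm:lin} of the next section. Since $(C_\theta)$ becomes weaker as $\theta$ decreases, we may assume equality in \eqref{Sharp}. In this section and the next we put $\Dom=\Dom_r$ and
\begin{equation}\label{Exponents}
\theta=\frac{d/2}{2+\alpha},\qquad\kappa=\frac{1-d/r}{2+\alpha},\qquad\gamma=\theta+\kappa.
\end{equation}
The choice of $r$ ensures $\gamma<1$. We fix $\sigma\in(0,1-\gamma)$ and define
\[
\mathcal V_T=\C^{\sigma+\gamma}_\theta(\W)\cap\C^\sigma_{-\kappa}(\Dom),\qquad
\mathcal Y_T=\C^{\sigma+\gamma}_\theta(\W')\cap\C^\sigma_{-\kappa}(L^r).
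\]

\subsection{System in Lagrangian coordinates}
The velocity of a solution generates a bi-Lipschitz flow $X(t,\cdot)$ of $\Omega$, and the continuity equation is equivalent to
\begin{equation}\label{Density}
\varrho(t,X(t,y))\det\nabla X(t,y)=\varrho_0(y).
\end{equation}
Write $u(t,X(t,y))=u_0(y)+v(t,y)$. Then $\nabla X=\Id+G_v$ with $G_v(t)=\int_0^t\nabla(u_0+v)$. For matrices $\xi$ and $G$ with $|G|\le\frac12$ and for $\rho\ge0$, set
\[
\Pio(\xi,G,\rho)=\Big(S\big(\sym(\xi F^{-1})\big)-\pi\big(\rho/\det F\big)\Id\Big)\operatorname{cof}F,\qquad F=\Id+G.
\]
For a Lipschitz solution and small $T$, composing test functions with $X^{-1}$ shows that the momentum equation and its initial condition are equivalent to
\begin{equation}\label{Lagr}
\partial_t(\varrho_0v)=\dvr\Pio(\nabla u_0+\nabla v,G_v,\varrho_0).
\end{equation}

Conversely, let $v\in L^\infty(0,T;W^{1,\infty}\cap\W)$ solve \eqref{Lagr}. For small $t$ the map $X(t,y)=y+\int_0^t(u_0+v)$ is a small Lipschitz perturbation of the identity which fixes $\partial\Omega$. It is therefore a bi-Lipschitz map of $\Omega$ onto itself, and the formulas above define a Lipschitz solution.

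The function $\Pio$ is of class $C^1$. On bounded sets its first derivatives are Lipschitz in $(\xi,G)$, uniformly in $\rho$; this uses the bound on $\varrho\pi''(\varrho)$. Moreover, $\Pio(\xi,0,\rho)=S(\sym\xi)-\pi(\rho)\Id$.

\subsection{Linearized system}
Let $A=S'(\D u_0)\in W^{1,q}(\Omega)$ and $Lv=-\dvr(A\D v)$. By \eqref{SAss} and compactness, $A(x)\zeta\cdot\zeta\ge c|\zeta|^2$ for symmetric $\zeta$. Put
\[
\mathcal N(\zeta,G)=\Pio(\nabla u_0+\zeta,G,\varrho_0)-\Pio(\nabla u_0,0,\varrho_0)-A\sym\zeta,\qquad N(v)=\mathcal N(\nabla v,G_v).
\]
Equation \eqref{Lagr} becomes
\begin{equation}\label{Linearized}
\partial_t(\varrho_0v)+Lv=f_0+\dvr N(v).
\end{equation}
By \eqref{Korn} and \eqref{Energy}, a solution of $\partial_t(\varrho_0z)+Lz=\sqrt{\varrho_0}\,h_1+h_2$ satisfies
\begin{equation}\label{LinEnergy}
\|\sqrt{\varrho_0}\,z\|_{L^\infty(0,T;L^2)}+\|z\|_{L^2(0,T;\W)}\le c\big(\|h_1\|_{L^1(0,T;L^2)}+\|h_2\|_{L^2(0,T;\W')}\big).
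\end{equation}

\subsection{The fixed-point argument}
For $T,M\in(0,1]$ let $H_{T,M}=\{v\in\mathcal V_T:\|v\|_{\mathcal V_T}\le M\}$, with the metric of $L^2(0,T;\W)$. This space is complete. Indeed, its elements are equicontinuous with values in $\W$. A Cauchy sequence thus converges at each time in $\W$ and weakly in $\Dom$, and the norm of $\mathcal V_T$ is lower semicontinuous under this convergence.

By \eqref{Exponents}, the Gagliardo--Nirenberg inequality takes the form
\[
\|v\|_{W^{1,\infty}}\le c\|v\|_{\W}^{\kappa/\gamma}\|v\|_{\Dom}^{\theta/\gamma}.
\]
We apply it to $v(t)$ and to $v(t)-v(t')$. The time weights cancel, and we get
\begin{equation}\label{GradSmall}
\|v\|_{\C^\sigma_0(W^{1,\infty})}\le cM\quad\text{for }v\in H_{T,M}.
\end{equation}
Integration in time gives
\begin{equation}\label{GEst}
\|G_v(t)-G_v(t')\|_\infty\le c|t-t'|,\qquad\|\nabla G_v\|_{\C^\sigma_{-\kappa}(L^r)}\le cT.
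\end{equation}
We take $T$ so small that $|G_v|\le\frac12$.

Both $\mathcal N$ and $\partial_\zeta\mathcal N$ vanish at $(0,0)$. Hence, for $|\zeta_i|\le cM$ and $|G_i|\le cT$,
\begin{equation}\label{NLip}
|\mathcal N(\zeta_1,G_1)-\mathcal N(\zeta_2,G_2)|\le c(M+T)|\zeta_1-\zeta_2|+c|G_1-G_2|.
\end{equation}
Together with \eqref{GEst} this yields
\[
\|\dvr N(v)\|_{\C^{\sigma+\gamma}_\theta(\W')}\le c(M+T)M+cT^{1-\theta}.
\]

Next let $Z=(\nabla u_0+\nabla v,G_v,\varrho_0)$ and $Z_0=(\nabla u_0,0,\varrho_0)$. With the obvious contractions of indices, the chain rule gives
\begin{equation}\label{Chain}
\begin{split}
\dvr N(v)={}&\big(\partial_\xi\Pio(Z)-\partial_\xi\Pio(Z_0)\big)\nabla^2(u_0+v)+\partial_G\Pio(Z)\nabla G_v\\
&+\big(\partial_\rho\Pio(Z)-\partial_\rho\Pio(Z_0)\big)\nabla\varrho_0-(\nabla A)\D v.
\end{split}
\end{equation}
By \eqref{GradSmall} and \eqref{GEst}, the norm of $\Pio'(Z)-\Pio'(Z_0)$ in $\C^\sigma_0(L^\infty)$ is at most $c(M+T)$. Multiplication by elements of $\C^\sigma_0(L^\infty)$ is bounded on $\C^\sigma_{-\kappa}(L^r)$, and a time-independent function $h$ has norm $T^\kappa\|h\|_r$ in the latter space. Since $\kappa<1-\theta$, we conclude that
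\begin{equation}\label{NEst}
\|\dvr N(v)\|_{\mathcal Y_T}\le c(M^2+T^\kappa).
\end{equation}

Let $\Phi(v)$ be the solution given by Theorem \ref{thm:lin} for $h=\dvr N(v)$. That theorem and \eqref{NEst} imply
\[
\|\Phi(v)\|_{\mathcal V_T}\le\omega(T)+c(M^2+T^\kappa),\qquad\lim_{T\to0}\omega(T)=0.
\]
Further, $\|G_{v_1}-G_{v_2}\|_{L^2(Q_T)}\le T\|v_1-v_2\|_{L^2(0,T;\W)}$. So \eqref{LinEnergy} and \eqref{NLip} imply
\[
\|\Phi(v_1)-\Phi(v_2)\|_{L^2(0,T;\W)}\le c(M+T)\|v_1-v_2\|_{L^2(0,T;\W)}.
\]
If we choose first $M$ and then $T$ small, $\Phi$ is a contraction of $H_{T,M}$. Its fixed point $v$ solves \eqref{Linearized}.

The same argument works for every smaller $M$ on a shorter interval, where by uniqueness of the fixed point it gives the restriction of $v$. By \eqref{GradSmall}, $v(t)\to0$ in $C^1(\overline\Omega)$ as $t\to0$.

The associated flow $X$ is continuous on $[0,T]$ with values in $W^{2,r}$, and $\varrho_0/\det\nabla X\in C([0,T];W^{1,r})$. Composition with $X^{-1}$ gives the regularity of $\varrho$ and $u$ claimed in Theorem \ref{thm:main}. The bound on $\partial_t(\varrho u)$ then follows from the momentum equation.

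\subsection{Uniqueness and further regularity}
Let $v_1,v_2$ correspond to two Lipschitz solutions, and let $z=v_1-v_2$. On bounded sets $S$ is strongly monotone, and $\Pio(\xi,G,\rho)-\Pio(\xi,0,\rho)$ is Lipschitz in $\xi$ with constant $c|G|$. Hence \eqref{Lagr} and \eqref{Energy} give, for a.e. small $t$,
\[
\|\sqrt{\varrho_0}\,z(t)\|_2^2+\int_0^t\|\D z\|_2^2\le ct\int_0^t\|\nabla z\|_2^2.
\]
By \eqref{Korn}, $z=0$ on an interval whose length depends only on the total mass and on the bounds for the densities and velocity gradients. Since $\varrho$ and $\varrho u$ are weakly continuous in time, the argument can be repeated until $T$ is reached. This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:cck}]
By Lemma \ref{lem:comp}, Theorem \ref{thm:main} applies. We take $\alpha=d-2$ and $r=q$ if $d\ge3$, and $\alpha=1-2/q$ with some admissible $r$ if $d=2$.

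Extend $v$, $G_v$ and $N(v)$ by zero to $t<0$. For $b>0$ the function $z=v-v(\cdot-b)$ solves
\[
\partial_t(\varrho_0z)+Lz=\sqrt{\varrho_0}\,h\,\mathbf 1_{(0,b)}+\dvr\big(N(v)-N(v)(\cdot-b)\big).
\]
For small $M$ and $T$, estimates \eqref{GEst} and \eqref{NLip} show that the left-hand side of \eqref{LinEnergy} is at most $cb$. Thus $\partial_tv\in L^2(0,T;\W)$ and $\sqrt{\varrho_0}\,\partial_tv\in L^\infty(0,T;L^2)$.

By \eqref{Chain}, equation \eqref{Linearized} has the form
\[
(1+L)v-B_1\nabla^2v-B_2\int_0^t\nabla^2v=B_3-\varrho_0\partial_tv,
\]
where $|B_1|\le c(M+T)$, $|B_2|\le c$ and $B_3\in L^\infty(0,T;L^q)$. The right-hand side, the integral term and $(\nabla A)\D v$ belong to $L^\infty(0,T;L^2)$. Theorem \ref{thm:adn} with $m=2$ gives $v\in L^\infty(0,T;W^{2,2})$.

Since $\kappa<\frac12$, we have $v\in L^2(0,T;\Dom_r)$. If $d=2$, the right-hand side belongs to $L^2(0,T;L^q)$. By Lemma \ref{lem:iso}, for small $M$ and $T$ the left-hand side defines an isomorphism from $L^2(0,T;\Dom_m)$ onto $L^2(0,T;L^m)$ for both $m=r$ and $m=q$. Hence $v\in L^2(0,T;\Dom_q)$ in every dimension.

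Now \eqref{CCKClass} follows from \eqref{Density} and from $\partial_tu=(\partial_tv)\circ X^{-1}-(u\cdot\nabla)u$.
\end{proof}

\section{Regularity of the linearized system}\label{sec:lin}
We keep the assumptions and notation of Section \ref{sec:fix} and prove the result used there.

\begin{Theorem}\label{thm:lin}
For $T\le1$ and $h\in\mathcal Y_T$, the equation $\partial_t(\varrho_0v)+Lv=f_0+h$ has a unique solution $v\in\mathcal V_T$, and
\[
\|v\|_{\mathcal V_T}\le\omega(T)+c\|h\|_{\mathcal Y_T}.
\]
Here $\omega$ is independent of $h$, and $\omega(T)\to0$ as $T\to0$.
\end{Theorem}

We begin with the resolvent problem for complex-valued functions,
\begin{equation}\label{Resolvent}
\lambda\varrho_0v+Lv=h.
\end{equation}
The numbers $A(x)\zeta\cdot\bar\zeta$ lie in a sector $\{|\arg z|\le\varphi_0\}$ with $\varphi_0<\pi/2$. Fix $\varphi\in(\pi/2,\pi-\varphi_0)$ and let
\[
\Sigma=\{\lambda\in\mathbb C:|\lambda|\ge1,\ |\arg\lambda|\le\varphi\}.
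\]
Then
\begin{equation}\label{Sector}
|\lambda m+z|\ge c(|\lambda|m+|z|)\quad\text{for }\lambda\in\Sigma,\ m\ge0,\ |\arg z|\le\varphi_0.
\end{equation}
By \eqref{Korn} and the Lax--Milgram lemma, for $\lambda\in\Sigma$ and $h\in\W'$ problem \eqref{Resolvent} has a unique solution $v=\Res_\lambda h\in\W$, and
\begin{equation}\label{ResWeak}
E_\lambda(v):=\|v\|_{\W}+|\lambda|^{1/2}\|\sqrt{\varrho_0}\,v\|_2\le c\|h\|_{\W'}.
\end{equation}
The operator $\lambda\varrho_0+L:\Dom\to L^r$ is an injective compact perturbation of the isomorphism in Lemma \ref{lem:iso}, so it is invertible too. Thus $\Res_\lambda$ is holomorphic near $\Sigma$ with values in $\mathcal L(\W',\W)$ and in $\mathcal L(L^r,\Dom)$.

\begin{Theorem}\label{thm:res}
For $\lambda\in\Sigma$ and $h\in L^r$,
\begin{equation}\label{ResStrong}
\|\Res_\lambda h\|_{\Dom}\le c\big(\|h\|_r+|\lambda|^\gamma\|h\|_{\W'}\big).
\end{equation}
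Moreover, uniformly as $|\lambda|\to\infty$ in $\Sigma$,
\begin{equation}\label{ResData}
\|\Res_\lambda f_0\|_{\W}=o(|\lambda|^{-\theta}),\qquad\|\Res_\lambda f_0\|_{\Dom}=o(|\lambda|^\kappa).
\end{equation}
\end{Theorem}

The proof rests on two lemmas about the truncated potential
\[
V_\lambda=|\lambda|\min\{\varrho_0,\delta^\alpha\},\qquad\delta=|\lambda|^{-1/(2+\alpha)}.
\]
Note that $V_\lambda\le\delta^{-2}$ and $|\lambda|^\gamma=\delta^{-1-d/2+d/r}$. We denote the Hardy--Littlewood maximal operator by $\mathcal M$ and put
\[
[v]_{x,s}=\Big(s^{-d}\int_{B_s(x)\cap\Omega}|v|^2\Big)^{1/2}.
\]
By Lemma \ref{lem:point}, for each $v\in\Dom$ there is a function $v^*$ with $\|v^*\|_r\le c\|v\|_{\Dom}$ such that
\begin{equation}\label{Point}
|v(x)|\le c[v]_{x,s}+c\min\big\{s^2v^*(x),\ s^{2-d/r}\|v\|_{\Dom}\big\},\qquad x\in\Omega,\ 0<s\le1.
\end{equation}

\begin{Lemma}\label{lem:one}
If $\lambda\in\Sigma$, $h\in L^r$ and $v=\Res_\lambda h$, then $\|v\|_{\Dom}\le c(\|h\|_r+\|V_\lambda v\|_r)$.
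\end{Lemma}
\begin{proof}
Where $\varrho_0\le2K\delta^\alpha$, we have $|\lambda|\varrho_0\le2KV_\lambda$. Consider a point $x$ with $\varrho_0(x)>2K\delta^\alpha$, and put $\ell=(|\lambda|\varrho_0(x))^{-1/2}\le\delta$. By $(H_\alpha)$ we have $\varrho_0\ge\varrho_0(x)/(2K)$ on $B_\delta(x)\cap\Omega$. Therefore
\[
|\lambda|\varrho_0\ge\frac1{2K\ell^2}\quad\text{and}\quad V_\lambda=\delta^{-2}\qquad\text{on }B_\delta(x)\cap\Omega.
\]

Let $\phi(y)=\chi(y)e^{-b|y-x|/\ell}$, where $b>0$, $0\le\chi\le1$, $\chi=1$ on $B_{\delta/2}(x)$, $\chi=0$ outside $B_\delta(x)$ and $|\nabla\chi|\le2/\delta$. Testing \eqref{Resolvent} with $\phi^2\bar v$ and using \eqref{Sector}, we find
\[
\int\phi^2\big(|\lambda|\varrho_0|v|^2+|\D v|^2\big)\le c\int\phi^2|h||v|+c\int\phi|\nabla\phi||\D v||v|.
\]
By Young's inequality,
\[
\ell^{-2}\int\phi^2|v|^2\le c\ell^2\int\phi^2|h|^2+c\int|\nabla\phi|^2|v|^2.
\]
Here $|\nabla\phi|\le b\phi/\ell+2\delta^{-1}e^{-b\delta/(2\ell)}\mathbf 1_{B_\delta(x)}$. For a small constant $b$ the first contribution is absorbed. After multiplication by $\ell^{-2-d}$ we obtain
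\[
\begin{split}
\ell^{-4}[v]_{x,\ell/2}^2&\le c\ell^{-d}\int\phi^2|h|^2+c(\delta/\ell)^{d+2}e^{-b\delta/\ell}\,\delta^{-4}[v]_{x,\delta}^2\\
&\le c\,\mathcal M\big(|h|^2+|V_\lambda v|^2\big)(x).
\end{split}
\]

Now \eqref{Point} with $s=\varepsilon\ell$, $\varepsilon\le\frac12$, gives
\[
|\lambda|\varrho_0(x)|v(x)|\le c_\varepsilon\,\mathcal M\big(|h|^2+|V_\lambda v|^2\big)(x)^{1/2}+c\varepsilon^2v^*(x).
\]
Since $r>2$, the maximal theorem yields
\[
\|\lambda\varrho_0v\|_r\le c_\varepsilon\big(\|h\|_r+\|V_\lambda v\|_r\big)+c\varepsilon^2\|v\|_{\Dom}.
\]
Lemma \ref{lem:iso} and \eqref{ResWeak} give $\|v\|_{\Dom}\le c(\|h\|_r+\|\lambda\varrho_0v\|_r)$. It remains to take $\varepsilon$ small.
\end{proof}

\begin{Lemma}\label{lem:two}
For all $\varepsilon>0$, $\lambda\in\Sigma$ and $v\in\Dom$,
\[
\|V_\lambda v\|_r\le\varepsilon\|v\|_{\Dom}+c_\varepsilon|\lambda|^\gamma E_\lambda(v).
\]
\end{Lemma}
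\begin{proof}
Let $d\ge3$ and $J=|\lambda|^\gamma E_\lambda(v)$. Since $V_\lambda^2\le\delta^{-2}|\lambda|\varrho_0$, we have $\|V_\lambda v\|_2\le\delta^{d/2-d/r}J$. The inequalities of H\"older and Sobolev give $[v]_{x,\delta}\le c\delta^{1-d/2}\|v\|_{\W}$. By \eqref{Point}, $\|V_\lambda v\|_\infty\le c\delta^{-d/r}(J+\|v\|_{\Dom})$. The powers of $\delta$ cancel under interpolation, and
\[
\|V_\lambda v\|_r\le cJ^{2/r}\big(J+\|v\|_{\Dom}\big)^{1-2/r}.
\]
Young's inequality gives the claim.

Let $d=2$ and $e=|\lambda|\varrho_0|v|^2$. If $\varrho_0(x)>0$, define $\ell\in(0,\delta]$ by $2K\ell^\alpha=\min\{\varrho_0(x),\delta^\alpha\}$. Then $V_\lambda(x)=2K|\lambda|\ell^\alpha$, and $(H_\alpha)$ gives $\varrho_0\ge\ell^\alpha$ on $B_\ell(x)\cap\Omega$. With $a=\min\{\alpha,2\}$ it follows that
\[
V_\lambda(x)^2[v]_{x,\ell}^2\le c|\lambda|\ell^{\alpha-2}\int_{B_\ell(x)\cap\Omega}e\le c\,(k*e)(x),\qquad k(z)=\delta^{-2-a}|z|^{a-2}\mathbf 1_{\{|z|<\delta\}}.
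\]
Our choice of $r$ gives $a>2-4/r$. Hence $\|k\|_{L^{r/2}}=c\delta^{-4+4/r}=c|\lambda|^{2\gamma}$. By \eqref{Point} with $s=\varepsilon\ell$,
\[
V_\lambda|v|\le c_\varepsilon(k*e)^{1/2}+c\varepsilon^2v^*.
\]
We take the $L^r$ norm and use $\|e\|_1\le E_\lambda(v)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Estimate \eqref{ResStrong} follows from the two lemmas and \eqref{ResWeak}.

Put $v_\lambda=\Res_\lambda f_0$. For every $g\in\W$,
\[
v_\lambda=\Res_\lambda(f_0-\varrho_0g)+\lambda^{-1}(g-\Res_\lambda Lg).
\]
Hence $\|v_\lambda\|_{\W}\le c\,\K(|\lambda|^{-1},f_0)=o(|\lambda|^{-\theta})$.

For $|\lambda|\ge2$ the function $y=v_\lambda-\frac12v_{\lambda/2}$ solves $(\lambda\varrho_0+L)y=\frac12Lv_{\lambda/2}$. So $E_\lambda(y)=o(|\lambda|^{-\theta})$ by \eqref{ResWeak}. Let $\psi(\lambda)=\|V_\lambda v_\lambda\|_r$. Since $\frac12V_\lambda\le V_{\lambda/2}$, Lemmas \ref{lem:two} and \ref{lem:one} give
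\[
\psi(\lambda)\le\psi(\lambda/2)+\|V_\lambda y\|_r\le\psi(\lambda/2)+c\varepsilon\big(\psi(\lambda)+\psi(\lambda/2)+\|f_0\|_r\big)+c_\varepsilon\,o(|\lambda|^\kappa).
\]
Fix $\varepsilon$ so small that $c\varepsilon<1$ and $\vartheta=2^{-\kappa}\frac{1+c\varepsilon}{1-c\varepsilon}<1$. The locally bounded function $m(s)=s^{-\kappa}\sup_{\lambda\in\Sigma,\,|\lambda|=s}\psi(\lambda)$ satisfies $m(s)\le\vartheta m(s/2)+o(1)$. Therefore $m(s)\to0$ as $s\to\infty$, and Lemma \ref{lem:one} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Uniqueness follows from \eqref{LinEnergy}. For $0<t\le1$ define
\[
U(t)=\frac1{2\pi i}\int_{\partial\Sigma}e^{\lambda t}\Res_\lambda\frac{\dd\lambda}\lambda,
\]
with $\partial\Sigma$ oriented upwards. By symmetry $U(t)$ preserves real functions. By Cauchy's theorem the contour may be replaced by $t^{-1}\partial\Sigma$. So \eqref{ResWeak} and \eqref{ResStrong} give, for $j=0,1,2$,
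\begin{equation}\label{UEst}
\|t^jU^{(j)}(t)h\|_{\W}\le c\|h\|_{\W'},\qquad\|t^jU^{(j)}(t)h\|_{\Dom}\le c\big(\|h\|_r+t^{-\gamma}\|h\|_{\W'}\big).
\end{equation}
In the same way, \eqref{ResData} shows that $t^jU^{(j)}(t)f_0$ is $o(t^\theta)$ in $\W$ and $o(t^{-\kappa})$ in $\Dom$. Thus $\omega(T):=\|U(\cdot)f_0\|_{\mathcal V_T}\to0$.

The contour integral with $\lambda^{-2}$ in place of $\lambda^{-1}$ is $O(t)$ in $\mathcal L(\W',\W)$ and has derivative $U$, so it equals $\int_0^tU$. Consequently,
\begin{equation}\label{UEq}
\varrho_0U(t)h+L\int_0^tU(\tau)h\dd\tau=th\quad\text{for }h\in\W'.
\end{equation}
In particular, $U(\cdot)f_0$ is the solution for the right-hand side $f_0$.

It remains to treat a right-hand side $h$ with $\|h\|_{\mathcal Y_T}=1$. Put
\begin{equation}\label{Duhamel}
v(t)=U(t)h(t)+\int_0^tU'(t-\tau)\big(h(\tau)-h(t)\big)\dd\tau.
\end{equation}
For $h\in C^1([0,T];\W')$ this expression equals $U(t)h(0)+\int_0^tU(t-\tau)h'(\tau)\dd\tau$, and \eqref{UEq} gives $\partial_t(\varrho_0v)+Lv=h$. An element of $\mathcal Y_T$ belongs to $C^\theta([0,T];\W')$, so it is a limit of $C^1$ functions in $C^{\theta/2}([0,T];\W')$. The map \eqref{Duhamel} is continuous from this space to $L^\infty(0,T;\W)$. Hence the equation holds in general.

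Let $(Y,a,\nu)$ be either $(\W,\sigma+\gamma,\theta)$ or $(\Dom,\sigma,-\kappa)$. Since $\theta-\gamma=-\kappa$, in both cases \eqref{UEst} gives, for $0<\tau<t\le T$,
\begin{equation}\label{Kernel}
\begin{aligned}
\|s^jU^{(j)}(s)h(t)\|_Y&\le ct^\nu&&\text{if }t\le s\le1,\\
\|s^jU^{(j)}(s)(h(t)-h(\tau))\|_Y&\le c(t^\nu+\tau^\nu)\Big(\frac{t-\tau}t\Big)^a&&\text{if }t-\tau\le s\le1.
\end{aligned}
\end{equation}
As $a>0$ and $\nu>-1$, we get $\|v(t)\|_Y\le ct^\nu$. For $t/2\le t'<t$ and $b=t-t'$ we have
\[
\begin{split}
v(t)-v(t')={}&\big(U(t)-U(t')\big)h(t')+U(b)\big(h(t)-h(t')\big)+\int_{t'}^tU'(t-\tau)\big(h(\tau)-h(t)\big)\dd\tau\\
&+\int_0^{t'}\int_{t'-\tau}^{t-\tau}U''(s)\big(h(\tau)-h(t')\big)\dd s\dd\tau.
\end{split}
\]
By \eqref{Kernel}, the first three terms have norm at most $ct^\nu(b/t)^a$ in $Y$. The last one is bounded by
\[
c\int_0^{t'}\frac{b\,(t^\nu+\tau^\nu)}{(t-\tau)(t'-\tau)}\Big(\frac{t'-\tau}t\Big)^a\dd\tau
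\le ct^\nu\frac bt+ct^{\nu-a}\int_0^\infty\frac{b\,s^{a-1}}{b+s}\dd s\le ct^\nu\Big(\frac bt\Big)^a,
\]
where we split the integral at $\tau=t'/2$ and used $a<1$. Thus $\|v\|_{\mathcal V_T}\le c$.
\end{proof}

\section{Non-existence below the threshold}\label{sec:non}
We now prove Theorem \ref{thm:non}. The data consist of many small dense balls immersed in a very dilute fluid. The balls are heavy enough to keep their initial velocity for some time, and numerous enough to pin the velocity of the fluid between them. The force they can exert, however, is too weak to prevent that fluid from relaxing.

In case (ii) let $\nu$ be as in the statement. If $S$ satisfies no such bound, put $\nu=\frac12$.

\subsection{Construction of the data}
For $n\ge n_0$ choose cubes $\mathcal Q=\mathcal Q_n$ of side $R=2^{-n}$ whose concentric doubles $2\mathcal Q$ are disjoint and lie in a compact subset of $\Omega$. We usually suppress the index $n$, and constants do not depend on it. For a small $\varepsilon>0$ put
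\begin{gather*}
a=R^{1+\beta+\varepsilon},\qquad\delta=aR^\varepsilon,\qquad\Lambda=R^{-\nu\varepsilon/4},\qquad\Gamma=\Lambda^{(1+\theta)/2},\\
E=aR^{d/2-1},\qquad\tau=(\Gamma E)^{1/\theta},\qquad\bar\varrho=\tau R^{-2}.
\end{gather*}
Divide $\mathcal Q$ into $N$ equal cubes $\mathcal Q^i$ with centres $x_i$, where $N$ is comparable to $\Lambda^2(R/\delta)^{d-2}$. By \eqref{NonCond} we can fix $\varepsilon$ so small that
\begin{equation}\label{Param}
\tau\le\delta^{2+\alpha},\qquad N\delta^{(\alpha-\beta)q}\le cR^\varepsilon.
\end{equation}
In particular, $\bar\varrho\le\delta^\alpha(\delta/R)^2$. Since $\Lambda\delta/R\to0$, for large $n_0$ the ball $B_i=B_{3\delta}(x_i)$ lies in $\mathcal Q^i$. The union $\mathcal H$ of these balls satisfies
\begin{equation}\label{Holes}
|\mathcal H|\approx\Lambda^2\delta^2R^{d-2}=(\Lambda\delta/a)^2E^2\le E^2.
\end{equation}

Let $\zeta_{\mathcal Q}$ be a rescaled copy of a fixed smooth cutoff with values in $[0,1]$, equal to $1$ on $\mathcal Q$ and supported in $2\mathcal Q$. Fix a nonzero $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$. Fix also a smooth antisymmetric matrix field $P$, compactly supported in the open unit cube centred at $0$, with $\dvr P\not\equiv0$. Let $x_{\mathcal Q}$ be the centre of $\mathcal Q$, and put
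\[
P_R(x)=R\,P\big((x-x_{\mathcal Q})/R\big),\qquad\Psi=\dvr P_R.
\]
The field $\Psi$ is solenoidal. With a large integer $m\ge\alpha$, define
\[
\varrho_n=\bar\varrho\,\zeta_{\mathcal Q}^m+\delta^\alpha\sum_{i=1}^N\zeta\Big(\frac{x-x_i}\delta\Big)^m,\qquad u_n=a\Psi,
\]
and let $\varrho_0=\sum_{n\ge n_0}\varrho_n$, $u_0=\sum_{n\ge n_0}u_n$.

We have $\|u_n\|_{W^{2,q}}\le cR^\varepsilon$ and $\|\varrho_n\|_{W^{1,q}}^q\le cR^{(\alpha-\beta)q}+cN\delta^{(\alpha-\beta)q}$. Since $\alpha>\beta$, \eqref{Data} follows from \eqref{Param}. Each of the two parts of $\varrho_n$, summed over $n$, is the $\alpha$-th power of a Lipschitz function. Hence $(H_\alpha)$ holds.

To check compatibility, let $w=\delta^{-1}$ on $\mathcal H$, $w=R^{-1}$ on $2\mathcal Q\setminus\mathcal H$, and $w=0$ elsewhere. Then $|\nabla^k\varrho_n|\le cw^k\varrho_n^{1-k/m}$ for $k=1,2$. By \eqref{Holes},
\begin{equation}\label{wEst}
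\|w\|_1\le cR^{d-1},\quad\|w\|_2\le c\Lambda R^{d/2-1},\quad\|w^2\|_2\le c\delta^{-2}E,\quad\|\varrho_n\|_2\le c\delta^\alpha E.
\end{equation}
Let $0<t<1$. We treat the viscous force and the pressure separately.

The function $f_n=\dvr S(\D u_n)$ is supported in $\mathcal Q$, where $\varrho_n\ge\bar\varrho$. It satisfies $\|f_n\|_{\W'}\le cE$ and $|f_n|+R|\nabla f_n|\le caR^{-2}$. For $g=f_n/\varrho_n$ we get $|g|+|\nabla g|\le ca\tau^{-1}\bar\varrho^{-1/m}w$. Therefore
\begin{equation}\label{KVisc}
\K(t,f_n)\le cE\min\big\{1,\ t\Lambda\tau^{-1}\bar\varrho^{-1/m}\big\}\le c\Lambda^{-(1-\theta)/2}\bar\varrho^{-\theta/m}\,t^\theta.
\end{equation}

For the pressure, $\|\nabla\pi(\varrho_n)\|_{\W'}\le c\delta^\alpha E$. Let $\psi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $g=\psi(\varrho_n/t)\,\nabla\pi(\varrho_n)/\varrho_n$. Then $|g|+|\nabla g|\le ct^{-2/m}w^2$. Moreover,
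\[
\nabla\pi(\varrho_n)-\varrho_0g=\nabla\int_0^{\varrho_n}\big(1-\psi(s/t)\big)\pi'(s)\dd s
\]
has norm at most $ctR^{d/2}$ in $\W'$. Let $m$ be so large that $\theta_m=\theta/(1-2/m)\in(0,1)$. Using $E\le\tau^\theta\le\delta^{\theta(2+\alpha)}$, we obtain
\begin{equation}\label{KPress}
\K(t,\nabla\pi(\varrho_n))\le c\delta^\alpha E\min\big\{1,\ t^{1-2/m}\delta^{-2-\alpha}\big\}\le c\delta^{\alpha-(\theta_m-\theta)(2+\alpha)}\,t^\theta.
\end{equation}

Fix $m$ so large that the coefficients of $t^\theta$ in \eqref{KVisc} and \eqref{KPress} are positive powers of $R$. The minima were estimated by $\min\{1,x\}\le x^\theta$ and $\min\{1,x\}\le x^{\theta_m}$. If these two exponents are slightly increased, the powers of $R$ remain positive. Summing over $n$, we obtain $(C_{\theta'})$ for some $\theta'>\theta$.

\subsection{Estimates for a hypothetical solution}
Suppose that $(\varrho,u)$ is a solution of one of the two kinds in Theorem \ref{thm:non}. Constants may now depend on this solution, and $o(\cdot)$ refers to $n\to\infty$. Put $z=u-u_0$ and $\mathcal T=S(\D u)^D$, and write $\langle\cdot\rangle_\tau$ for the time average over $(0,\tau)$. In both cases
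\begin{equation}\label{TEst}
|\mathcal T|\le c|\D u|^{1-\nu},\qquad|\mathcal T-(S'(0)\D u)^D|\le c|\D u|^2.
\end{equation}
We claim that
\begin{equation}\label{H1}
\big\langle\|\nabla z\|_{L^2(\mathcal Q)}^2\big\rangle_\tau+\big\langle\|\nabla u\|_{L^2(\mathcal Q)}^2\big\rangle_\tau\le c\tau^{2\theta}=c\Gamma^2E^2.
\end{equation}
Since $\|\nabla u_n\|_2\le cE$, it suffices to bound the first term. In case (ii) this is immediate, because $u(0)=u_0$ on $\mathcal Q\subset\{\varrho_0>0\}$.

In case (i) we use \eqref{Lagr}. Choose $g$ with $\|f_0-\varrho_0g\|_{\W'}+\tau\|g\|_{\W}\le c\tau^\theta$. The function $y=v-tg$ satisfies
\[
\partial_t(\varrho_0y)=f_0-\varrho_0g+\dvr\big(S(\D u_0+\D v)-S(\D u_0)+B\big),\qquad|B|\le ct.
\]
On bounded sets $S$ is Lipschitz and strongly monotone. So \eqref{Energy} gives
\[
\|\sqrt{\varrho_0}\,y\|_{L^\infty(0,\tau;L^2)}^2+\|\D v\|_{L^2(Q_\tau)}^2\le c\tau^{\theta+1/2}\|y\|_{L^2(0,\tau;\W)}+c\tau^{2\theta+1}.
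\]
By \eqref{Korn}, both $y$ and $v$ have norm at most $c\tau^{\theta+1/2}$ in $L^2(0,\tau;\W)$. Finally,
\[
(\nabla z)\circ X=\nabla v+O(t)+\big(\nabla u_0-(\nabla u_0)\circ X\big).
\]
Integration along trajectories shows that the last bracket has $L^2$ norm at most $ct\|u_0\|_{W^{2,2}}$. This proves \eqref{H1}.

We can now bound the total force on the balls. By \eqref{TEst}, H\"older's inequality, \eqref{H1} and \eqref{Holes},
\begin{equation}\label{Force}
\mathcal F:=\frac1\delta\Big\langle\int_{\mathcal H}|\mathcal T|\Big\rangle_\tau\le c\frac{|\mathcal H|}\delta\Big(\frac{\Gamma E}{|\mathcal H|^{1/2}}\Big)^{1-\nu}\le c\Lambda^2\Big(\frac\delta a\Big)^\nu aR^{d-2}=o(aR^{d-2}).
\end{equation}

Up to time $\tau$ the particles move by at most $c\tau=o(\delta)$. So \eqref{Density} shows that, for large $n$ and $t<\tau$,
\begin{equation}\label{RhoBound}
\varrho\le c\delta^\alpha\ \text{ on }\mathcal Q,\qquad\varrho\le c\bar\varrho\ \text{ on }\mathcal Q\setminus\textstyle\bigcup_iB_{2\delta}(x_i).
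\end{equation}

Let $\phi\in C_c^\infty(\mathcal Q)^d$ be solenoidal. We test the momentum equation with $\phi$ and the continuity equation with $u_0\cdot\phi$, and subtract. Since $u$ is bounded, for a.e. $t<\tau$,
\begin{equation}\label{Test}
\Big|\int\varrho(t)z(t)\cdot\phi+\int_0^t\!\!\int\mathcal T\cdot\nabla\phi\Big|\le c\int_0^\tau\!\!\int\varrho\,\big(|\phi|+|\nabla\phi|\big).
\end{equation}

\subsection{The contradiction}
We first show that the velocity is pinned, in the sense that
\begin{equation}\label{Pinned}
\Big\langle\int_{\mathcal Q}|z|\Big\rangle_\tau=o(aR^d).
\end{equation}
Let $\chi_i\in C_c^\infty(B_i)$ equal $1$ on $B_{2\delta}(x_i)$, with $|\nabla^j\chi_i|\le c\delta^{-j}$ for $j\le2$. Let $P^k$ be a linear antisymmetric matrix field with $\dvr P^k=e_k$. The solenoidal field $\phi^k=\dvr(\chi_iP^k(\cdot-x_i))$ equals $e_k$ on $B_{2\delta}(x_i)$, and $|\phi^k|+\delta|\nabla\phi^k|\le c$. By the continuity equation and \eqref{RhoBound},
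\[
\int\varrho(t)\phi^k=\int\varrho_0\phi^k+O(\tau\delta^{\alpha+d-1})=\delta^{\alpha+d}\Big(e_k\int\zeta^m+o(1)\Big).
\]
Let $z_i(t)$ be the mean of $z(t)$ over $B_i$. Using \eqref{Test} with $\phi^1,\dots,\phi^d$ and the Poincar\'e inequality in $B_i$, we find
\[
|z_i(t)|\le c\delta^{1-d}\int_{B_i}|\nabla z(t)|+c\frac\tau\delta+c\tau\delta^{-\alpha-d-1}\Big\langle\int_{B_i}|\mathcal T|\Big\rangle_\tau.
\]
Averaging Lemma \ref{lem:pot} for the cube $\mathcal Q^i$ over $y\in B_i$ gives
\[
\begin{split}
\frac1{|\mathcal Q^i|}\int_{\mathcal Q^i}|z-z_i|+\delta^{1-d}\int_{B_i}|\nabla z|&\le c\int_{\mathcal Q^i}\frac{|\nabla z|}{(\delta+|x-x_i|)^{d-1}}\\
&\le c\,|\log R|\,\delta^{1-d/2}\|\nabla z\|_{L^2(\mathcal Q^i)}.
\end{split}
\]
The logarithm is needed only for $d=2$. We average the last two estimates over $i$ and $t$. With \eqref{H1} and \eqref{Param} this yields
\[
\begin{split}
R^{-d}\Big\langle\int_{\mathcal Q}|z|\Big\rangle_\tau&\le c\,|\log R|\,\delta^{1-d/2}N^{-1/2}\Gamma E+c\delta+c\tau N^{-1}\delta^{-\alpha-d}\mathcal F\\
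&\le c\,|\log R|\,\frac\Gamma\Lambda\,a+c\delta+cR^{2-d}\mathcal F.
\end{split}
\]
Each term is $o(a)$, the last one by \eqref{Force}. Thus \eqref{Pinned} holds.

Next we test the motion of the dilute fluid with
\[
\phi=\Psi-\sum_i\dvr\big(\chi_i(P_R-P_R(x_i))\big).
\]
This field is solenoidal, vanishes on each $B_{2\delta}(x_i)$ and equals $\Psi$ outside $\mathcal H$. It satisfies $|\phi|\le c$ and $|\nabla\phi|\le cw$. We average \eqref{Test} over $t\in(0,\tau)$ and divide by $\tau$. By \eqref{RhoBound}, \eqref{wEst}, \eqref{Pinned} and $\tau\le\delta^2=o(aR)$,
\[
\Big|\Big\langle\Big(1-\frac t\tau\Big)\int\mathcal T\cdot\nabla\phi\Big\rangle_\tau\Big|\le c\frac{\bar\varrho}\tau\Big\langle\int_{\mathcal Q}|z|\Big\rangle_\tau+c\bar\varrho R^{d-1}=o(aR^{d-2}).
\]

We make three replacements on the left-hand side, each at a cost of $o(aR^{d-2})$. Replacing $\phi$ by $\Psi$ costs at most $c\mathcal F$. Since $\dvr\Psi=0$, replacing $\mathcal T$ by $S'(0)\D u$ costs, by \eqref{TEst} and \eqref{H1}, at most
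\[
cR^{-1}\Gamma^2E^2=c\,\Gamma^2R^{\beta+\varepsilon}\,aR^{d-2}.
\]
After an integration by parts, replacing $u$ by $u_0=a\Psi$ costs at most $cR^{-2}\langle\int_{\mathcal Q}|z|\rangle_\tau$. We arrive at
\[
\frac a2\int_{\mathcal Q}S'(0)\D\Psi\cdot\D\Psi=o(aR^{d-2}).
\]
By \eqref{SAss} and scaling, the left-hand side is a fixed positive multiple of $aR^{d-2}$. This contradiction proves Theorem \ref{thm:non}.

\section{Appendix}
We collect the standard results used above.

\begin{Theorem}[Agmon, Douglis and Nirenberg \cite{ADN}]\label{thm:adn}
Let $1<m<\infty$. Let $a\nabla^2$ be a second-order system with coefficients in $C(\overline\Omega)$ which satisfies the strict Legendre--Hadamard condition on $\overline\Omega$. Then every $v\in W^{2,m}(\Omega)^d$ vanishing on $\partial\Omega$ satisfies
\[
\|v\|_{W^{2,m}}\le c\big(\|a\nabla^2v\|_m+\|v\|_m\big).
\]
\end{Theorem}

\begin{Lemma}\label{lem:iso}
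For $d<m\le q$ the operator $1+L:\Dom_m\to L^m$ is an isomorphism, and $\|v\|_{W^{2,m}}\le c(\|Lv\|_m+\|v\|_2)$ on $\Dom_m$.
\end{Lemma}
\begin{proof}
The operators $1+sL-(1-s)\Delta$, $s\in[0,1]$, are injective by coercivity. Their principal parts satisfy the assumptions of Theorem \ref{thm:adn}. Their lower-order parts are compact, because $\nabla A\in L^m$ and $W^{2,m}$ embeds compactly into $C^1(\overline\Omega)$. So they are semi-Fredholm operators with the same index as $1-\Delta$, which is zero. The estimate follows by interpolating $\|v\|_m$.
\end{proof}

\begin{Lemma}\label{lem:point}
For $r>d$ and $v\in\Dom_r$ there is $v^*$ with $\|v^*\|_r\le c\|v\|_{W^{2,r}}$ such that \eqref{Point} holds.
\end{Lemma}
\begin{proof}
If $\Omega$ is a bounded domain, extend $v$ to $W^{2,r}(\mathbb R^d)$ with comparable norm. By the Sobolev--Poincar\'e inequality there is an affine map $p$ with
\[
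\sup_{B_s(x)}|v-p|\le cs^2\Big(s^{-d}\int_{B_s(x)}|\nabla^2v|^d\Big)^{1/d}.
\]
The set $B_s(x)\cap\Omega$ contains a ball of radius comparable to $s$, so $|p(x)|\le c[p]_{x,s}$. Take $v^*=(\mathcal M|\nabla^2v|^d)^{1/d}$, and use H\"older's inequality and the boundedness of $\mathcal M$ on $L^{r/d}$.
\end{proof}

\begin{Lemma}[see Lemma 7.16 in \cite{GT} and its proof]\label{lem:pot}
If $\mathcal Q$ is a cube and $z\in W^{1,1}(\mathcal Q)$, then for a.e. $y\in\mathcal Q$,
\[
\frac1{|\mathcal Q|}\int_{\mathcal Q}|z(x)-z(y)|\dd x\le c(d)\int_{\mathcal Q}\frac{|\nabla z(x)|}{|x-y|^{d-1}}\dd x.
\]
\end{Lemma}

\end{document}
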